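# Realizability of tropical pluri-canonical divisors via equivariant flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** Röhrle and Schwab gave a combinatorial criterion for a tropical normalized cover to come from a $k$-differential in equal characteristic 0. We give a direct proof of this criterion. It rests on linear algebra with equivariant flows on the covering graph and on one gluing construction. It uses no compactification of strata and quotes no smoothing theorem. For one family of vertices the definition of an independent pair of cycles has to be amended, and we show by an example that the criterion fails otherwise.

## 1. Introduction

A curve with a $k$-differential over a non-Archimedean field determines a tropical curve $\Gamma$ with an effective divisor $D=kK_\Gamma+(f)$. Not every pair $(\Gamma,D)$ is obtained in this way. Möller, Ulirsch and Werner [MUW] determined which pairs are when $k=1$. For general $k$, Röhrle and Schwab [RS] passed to the cyclic cover on which the differential acquires a $k$-th root. Its tropicalization is a *tropical normalized cover* $\pi\colon\hat\Gamma\to\Gamma$, and the question becomes which of these covers are realizable.

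### 1.1. The criterion

The main theorem of [RS] (Theorems 1.4 and 5.11 there) is the following. Its terms are recalled in Sections 2, 4.1 and 4.2.

**Theorem 1.1.** *Let the base field be algebraically closed of characteristic 0, and let $g\ge2$ and $k\ge1$. A tropical normalized cover $\pi\colon\hat\Gamma\to\Gamma$ is realizable if and only if*

*(i) no vertex of $\Gamma$ is illegal;*

*(ii) each horizontal edge of $\hat\Gamma$ lies on a cycle that is effective for it;*

*(iii) each inconvenient vertex of $\Gamma$ has an admissible cycle or an independent pair of cycles.*

We depart from the definitions of [RS] in one place. At the vertices that we call *triangular*, we require more of an independent pair (Definition 4.4). Our proof gives the statement exactly as printed in [RS] for all covers without triangular vertices, and the printed "only if" for all covers. At triangular vertices the printed "if" is false, as Section 5 shows. With the amended definition the theorem holds without exception.

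### 1.2. Reduction to flows

Let $v$ be a vertex of $\Gamma$ and put $k_v=k/|\pi^{-1}(v)|$. We attach two sets to $v$. The set $I_v$ consists of the tuples of $k_v$-residues of primitive $k_v$-differentials of the type prescribed by $v$. The vector space $W_v$ consists of the values at $v$ of the equivariant flows on $\hat\Gamma$ that stay at or above the level of $v$. Powers of vectors are always taken coordinatewise.

**Theorem 1.2.** *A tropical normalized cover is realizable if and only if*
$$\text{for every vertex } v \text{ of }\Gamma\text{ there is } w\in W_v \text{ with } w^{k_v}\in I_v. \tag{$*$}$$

Theorem 1.1 follows by writing $W_v$ in reduced echelon form (Proposition 4.6).

**Remark 1.3.**

(i) The proof in [RS] depends on the smoothing theorem for multi-scale $k$-differentials [BCGGM18, BCGGM19, CMZ]. It reaches complex one-parameter families through two density arguments, which require the tropicalization map to be continuous and closed. It finds cycles by truncating the limit curve, smoothing it again and taking limits of Poincaré duals. None of these steps occurs here, and neither does the global residue condition.

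(ii) We quote standard facts on cyclic covers and analytic curves. We also quote the classification of Gendron and Tahar, on which the statement of Theorem 1.1 is based. No lemma of [RS] is used.

(iii) The construction gives a little more. It realizes $\pi$ over any prescribed complete, algebraically closed, nontrivially valued field of residue characteristic 0 whose value group contains the edge lengths.

### 1.3. Related work

Assigning residues along cycles is an idea of [MUW], and averaging the cycles over the deck group is an idea of [RS].

The analytic method is that of Temkin and Tyomkin [TT], who reproved the smoothing theorem for abelian differentials. The residue function with values in the valued field, the normal form on annuli, the proof of Lemma 3.2 and the gluing of constant curves are theirs. Brezner [Bre] extended their method to $k$-differentials, gluing on the base curve without prescribing the tropical cover. Our correction terms $\xi_L$ are modification differentials in the sense of [BCGGM18]. For $k=1$, the linear space of residues on a level graph is studied in [AEG].

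The present note adds the vertex-by-vertex condition $(*)$, a direct passage between $(*)$ and realizations in both directions, the echelon argument, and the correction at triangular vertices.

## 2. Tropical normalized covers

Fix $g\ge 2$, $k\ge1$ and a primitive $k$-th root of unity $\zeta\in\overline{\mathbb Q}$. All fields are regarded as extensions of $\overline{\mathbb Q}$.

### 2.1. Covers and levels

Let $\Gamma$ be a stable tropical curve of genus $g$ whose legs mark a divisor $D=kK_\Gamma+(f)$. Here $K_\Gamma(v)=2g(v)-2+\operatorname{val}(v)$, with legs not counted, and $(f)$ records the sums of the outgoing slopes of $f$. Put $o(h)=1$ for a leg $h$. Put $o(h)=-k-s$ for a half-edge $h$ along which $f$ has outgoing slope $s$.

We unwind [RS, Definition 4.9]. A *tropical normalized cover* $\pi\colon\hat\Gamma\to\Gamma$ is given by a stable tropical curve $\hat\Gamma$ with an action of $\mathbb Z/k=\langle\tau\rangle$ that reverses no edge and whose quotient graph is the graph of $\Gamma$. For a half-edge or leg $\hat h$ above $h$ set
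$$m_{\hat h}=\frac{k}{\gcd(o(h),k)},\qquad n_{\hat h}=\frac{o(h)+k}{\gcd(o(h),k)}.$$
One requires that the stabilizer of $\hat h$ have order $m_{\hat h}$, that $\pi$ stretch the corresponding edge by $m_{\hat h}$, and that
$$\sum_{\hat h\text{ at }\hat v}(n_{\hat h}-1)=2g(\hat v)-2\qquad\text{for every vertex }\hat v. \tag{1}$$
Equation (1) is the local Riemann–Hurwitz condition. Thus $(\hat\Gamma,\tau)$ determines $\pi$.

The integers $m_{\hat h}$ and $n_{\hat h}$ are coprime. Legs are fixed by $\tau$ and have $n_{\hat h}=k+1$. The *level* $\ell=(f\circ\pi)/k$ has outgoing slope $-n_{\hat h}$ along each half-edge $\hat h$. We also regard $\ell$ as a function on $\Gamma$. An edge or half-edge is *horizontal* if $\ell$ is constant on it.

### 2.2. Tropicalization

As in [RS], the base field is trivially valued. The letter $K$ denotes a complete, algebraically closed, nontrivially valued extension of it, with valuation ring $K^\circ$ and residue field $\tilde K$. Nonzero elements of $\overline{\mathbb Q}$ have absolute value 1. Enlarging a valued field does not change tropicalizations, so it suffices to consider such fields.

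The *canonical cover* of a nonzero meromorphic $k$-differential $\eta$ on a curve $X$ is the normalized curve $\hat X$ of its $k$-th roots [BCGGM19, §2.1]. It carries a form $\omega$ with $\omega^k=\eta$ and a deck transformation $\tau$ with $\tau^*\omega=\zeta\omega$. Above a point of order $o$ lie $\gcd(o,k)$ points, at which $\omega$ has order $(o+k)/\gcd(o,k)-1$.

A differential is *primitive* if it is not a proper power. If $\eta$ is the $d$-th power of a primitive differential, then $\hat X$ has $d$ components. Conversely, suppose that a generator of $\mathbb Z/k$ acts on a connected curve and multiplies a form $\omega\neq0$ by a primitive $k$-th root of unity. Then $\omega^k$ descends to a primitive $k$-differential on the quotient, and the curve is its canonical cover.

The cover $\pi$ is *realizable* if, over some $K$, there is a smooth projective curve $X$ with a holomorphic $k$-differential with simple zeros such that $(\hat\Gamma,\tau)$ is the dual tropical curve of the stable model of $\hat X$ marked by the zeros of $\omega$. This model is then an admissible cover of the stable model of the marked curve $X$, and its tropicalization in the sense of [CMR] is $\pi$.

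## 3. Differentials on analytic curves

### 3.1. Semistable reduction

We use three standard facts about $K$-analytic curves.

**(A1)** [BPR, §2] A nowhere vanishing form $\alpha=\sum a_jz^j\,dz/z$ on an open annulus or punctured disc has a *dominant term* $a_nz^n$. This means that $|a_jz^j|<|a_nz^n|$ everywhere for all $j\neq n$. The coordinates with the same orientation as $z$ are the functions $cze^{\psi}$ with $c\in K^\times$ and $|\psi|<1$. The *residue* $a_0$ is the unique constant for which $\alpha-a_0\,dz/z$ is exact. Hence it depends only on the orientation, and it changes sign with the orientation.

**(A2)** [BPR, §4] Semistable models of a smooth projective curve correspond to decompositions of its analytification into finitely many points of type 2, finitely many open annuli, and open discs. The points $v$ correspond to the normalized components $C_v$ of the special fiber, and the discs to its smooth points. An annulus $\{xy=q,\ |x|,|y|<1\}$ corresponds to a node, that is, to an edge of length $-\log|q|$.

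For a form $\omega\ne0$ there is $c_v\in K^\times$ such that $\omega/c_v$ reduces to a nonzero meromorphic form $\omega_v$ on $C_v$, and Laurent expansion commutes with reduction (see [TT, §§2.3–2.4]). Explicitly, let $z$ be a coordinate on the annulus or punctured disc attached at $p\in C_v$, with $|z|$ increasing to 1 towards $v$. If $\omega$ has dominant term $a_nz^n$ there, then
$$|a_0|\le|a_n|=|c_v|,\qquad \operatorname{ord}_p\omega_v=n-1,\qquad \operatorname{res}_p\omega_v=\widetilde{a_0/c_v}. \tag{2}$$

**(A3)** [Ber, §3.4] A compact, separated, smooth analytic curve without boundary is the analytification of a projective curve. Its automorphisms and meromorphic forms are algebraic.

### 3.2. A normal form

The following lemma is an equivariant version of the good coordinates of [TT].

**Lemma 3.1.** *Let $\alpha=\sum a_jz^j\,dz/z$ be a form on an open annulus with dominant term $a_nz^n$, and let $c\in K$ satisfy $|c|=|a_n|$. There is a coordinate $u$ with $|u|=|z|$ and*
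$$\alpha=d(cu^n)+a_0\frac{du}{u}.$$
*If a rotation $z\mapsto\epsilon z$ multiplies $\alpha$ by a constant, then it maps $u$ to $\epsilon u$.*

*Proof.* If $n\ne0$, first rescale $z$ by a constant of absolute value 1 so that $a_n=nc$. Put
$$b=\sum_{j\ne0,n}\frac{a_j}{ja_n}z^{j-n},$$
so that $|b|<1$. We look for $u$ in the form $ze^\psi$. If $n=0$, take $\psi=b$.

If $n\ne0$, then $\alpha=d\big(cz^n(1+nb)\big)+a_0\,dz/z$. It therefore suffices to solve $cz^ne^{n\psi}+a_0\psi=cz^n(1+nb)$, that is,
$$\psi=\tfrac1n\log(1+nb-\beta\psi),\qquad\text{where }\beta=\frac{a_0}{cz^n}.$$
On a closed subannulus the supremum norms $\|b\|$ and $\|\beta\|$ are less than 1. In residue characteristic 0 the logarithm is an isometry on the open unit ball around 1. So the right-hand side is a contraction of the ball $\|\psi\|\le\|b\|$. Its fixed point is the only solution of norm less than 1, and hence the solutions on the closed subannuli glue.

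For a rotation as in the statement, $\epsilon^j=\epsilon^n$ whenever $a_j\ne0$. Thus $b$ and $\beta$ are invariant, and by uniqueness so is $\psi$. ∎

**Lemma 3.2.** *In the situation of (A2), let $\omega$ be holomorphic, without zeros on the annuli. For a half-edge $h$ at $v$, let $r(h)$ be the residue of $\omega$ on the annulus of $h$, oriented as in (2). Then $\sum_{h\text{ at }v}r(h)=0$.*

*Proof.* Consider the open set consisting of $v$, the discs attached to $v$, and a thin collar $\rho<|u_h|<1$ for each half-edge $h$ at $v$, with $u_h$ as in Lemma 3.1. Glue the disc $|u_h|<1$ to each collar. By (A3) the result is a projective curve. The normal form extends $\omega$ meromorphically to it, with residue $r(h)$ at $u_h=0$ and no other poles. Now apply the residue theorem. ∎

## 4. The realizability locus

Fix a tropical normalized cover $\pi\colon\hat\Gamma\to\Gamma$. For each vertex $v$ of $\Gamma$ fix a preimage $\hat v$. For each half-edge or leg $h$ at $v$ fix a preimage $\hat h$ at $\hat v$. Let $\kappa$ be an algebraically closed field of characteristic 0.

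### 4.1. Special vertices

Put $d_v=|\pi^{-1}(v)|$ and $k_v=k/d_v$. The orbit of $\hat h$ maps onto that of $\hat v$, so $d_v$ divides $o(h)$. Let
$$\mu_v=\big(o(h)/d_v\big)_{h\text{ at }v},\qquad P_v=\{h\text{ at }v:\ o(h)\le-k,\ k\mid o(h)\}.$$
A $k_v$-differential with orders $\mu_v$ has a local $k_v$-th root at each pole indexed by $P_v$. Its *$k_v$-residue* there is the $k_v$-th power of the residue of such a root.

Let $I_v\subset\kappa^{P_v}$ be the set of tuples of $k_v$-residues of primitive $k_v$-differentials with orders $\mu_v$ on curves of genus $g(v)$. It is stable under $\kappa^\times$. It lies in the set $A_v$ of tuples whose horizontal coordinates are nonzero and, if $k_v=1$, whose sum is zero.

**Definition 4.1.** The vertex $v$ is *illegal* if $I_v=\emptyset$. It is *inconvenient* if $\emptyset\ne I_v\ne A_v$. If $v$ is not illegal, $Z_v$ denotes the Zariski closure of $A_v\setminus I_v$ in $\kappa^{P_v}$.

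Gendron and Tahar computed $I_v$ for all $(k_v,\mu_v)$. Their lists, reproduced in [RS, §§3.5–3.6], turn Definition 4.1 into [RS, Definitions 5.1 and 5.2]. We need only the shape of the answer.

**Theorem 4.2** ([GT1, GT2, GT3]). *If $v$ is not illegal, then $I_v=A_v\setminus Z_v$. Each irreducible component of $Z_v$ is the origin, a line through the origin, or, up to a permutation of the coordinates, one of the surfaces*
$$\mathrm{(P)}\ \ \{(a,\dots,a,b,b)\},\qquad\qquad \mathrm{(T)}\ \ \{(a^2,\,b^2,\,(a+b)^2,\dots,(a+b)^2)\}.$$
*Surfaces occur only for $k_v=2$. In that case (T) occurs exactly when the nonzero entries of $\mu_v$ are $s-2$, $s-2$ and $s$ copies of $-2$, with $s\ge3$ odd.*

The surfaces come from [GT2, Théorème 1.9]. We call $v$ *triangular* if (T) occurs. Note that (T) is not linear, and that neither surface lies in a coordinate hyperplane.

The cited papers work over $\mathbb C$. However, $I_v$ is the image of a morphism of finite type defined over $\mathbb Q$. It is therefore constructible, and its formation commutes with extensions of algebraically closed fields. Hence Theorem 4.2 holds over every $\kappa$.

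### 4.2. Special cycles

A *flow* is a $\kappa$-valued function $\phi$ on the half-edges of $\hat\Gamma$ that takes opposite values on the two halves of each edge and sums to zero at each vertex. We extend it by zero to the legs. It is an *eigenflow* if $\phi\circ\tau=\zeta\phi$.

Let $\Phi_L$ be the space of eigenflows supported on edges with both ends of level at least $L$. Put
$$\phi|_v=\big(\phi(\hat h)\big)_{h\in P_v},\qquad W_v=\{\phi|_v:\ \phi\in\Phi_{\ell(v)}\}.$$
These spaces are defined over $\mathbb Q(\zeta)$. So $(*)$ says that certain constructible sets over $\overline{\mathbb Q}$ are nonempty, and it does not depend on $\kappa$.

For $\phi\in\Phi_{\ell(v)}$ and $h$ at $v$ we have
$$\phi(\hat h)=0\qquad\text{if } h\notin P_v. \tag{3}$$
Indeed, if $o(h)>-k$, then $\hat h$ is a leg or leads to a lower level. If $k\nmid o(h)$, then $\hat h$ is fixed by some $\tau^i$ with $\zeta^i\ne1$. It follows from (3) that the vectors of $W_v$ have sum zero when $k_v=1$.

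By a *cycle* we mean an oriented simple cycle $\gamma$ in $\hat\Gamma$. We view it as a flow with values $0,\pm1$. Its average
$$\phi_\gamma=\sum_{i=0}^{k-1}\zeta^i\,\gamma\circ\tau^{-i}$$
is an eigenflow. As in [RS, Definition 5.4], put $R_\gamma(v)=\phi_\gamma|_v$ if $\gamma$ stays at or above the level of $v$, and $R_\gamma(v)=0$ otherwise. Then $R_\gamma(v)\in W_v$.

**Lemma 4.3.** *Every $w\in W_v$ is a linear combination of vectors $R_\gamma(v)$ whose supports are contained in the support of $w$.*

*Proof.* Let $w=\phi|_v$ with $\phi\in\Phi_{\ell(v)}$. The flows on a graph are spanned by its simple cycles. So $\phi=\sum a_j\gamma_j$ with cycles $\gamma_j$ inside the support of $\phi$. Averaging gives $k\phi=\sum a_j\phi_{\gamma_j}$. The support of $\phi$ is $\tau$-invariant, so it contains the support of each $\phi_{\gamma_j}$. ∎

**Definition 4.4.** A cycle $\gamma$ is *effective* for $h\in P_v$, and for the edges above $h$, if $R_\gamma(v)_h\neq0$.

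Let $v$ be inconvenient. A cycle $\gamma$ is *admissible* for $v$ if $R_\gamma(v)^{k_v}\in I_v$. Two cycles with nonzero vectors $R=R_\gamma(v)$ and $R'=R_{\gamma'}(v)$ form an *independent pair* for $v$ if
$$\text{(a)}\quad \kappa R^{k_v}+\kappa R'^{\,k_v}\not\subset Z_v\qquad\text{and}\qquad\text{(b)}\quad(\kappa R+\kappa R')^{k_v}\not\subset Z_v.$$

**Remark 4.5.** Effective and admissible cycles are those of [RS, Definition 5.7]. The case $Z_v=\{0\}$ is phrased separately there, as $R_\gamma(v)\neq0$, which is equivalent.

Independence in [RS, Definition 5.9] is condition (a) alone, since $Z_v$ is the union of the missing lines, planes and cones considered there. If $v$ is not triangular, then (a) implies (b). Indeed, the set in (b) is irreducible. If it lies in $Z_v$, then it lies in one component. That component is a linear space containing $R^{k_v}$ and $R'^{\,k_v}$, so (a) fails. Thus the two definitions differ only at triangular vertices.

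**Proposition 4.6.** *Conditions (i)–(iii) of Theorem 1.1 together are equivalent to $(*)$.*

*Proof.* Assume (i)–(iii) and fix $v$. By (i), Theorem 4.2 applies. By (ii), no horizontal coordinate vanishes identically on $W_v$. Some $w\in W_v$ has $w^{k_v}\notin Z_v$: this follows from (iii) if $v$ is inconvenient, and otherwise $Z_v$ is empty. These are finitely many nonempty open conditions on the vector space $W_v$. A general $w$ satisfies them all, and then $w^{k_v}\in I_v$.

Conversely, assume $(*)$. Then (i) is clear. Fix $v$ and $w\in W_v$ with $w^{k_v}\in I_v$. If $h$ is horizontal, then $w_h\neq0$, so some cycle is effective for $h$ by Lemma 4.3. Its $\tau$-translates are effective too, and every edge above $h$ lies on one of them. This proves (ii).

Now let $v$ be inconvenient. Then $0\in Z_v$, so $w\ne0$. Let $w_1,\dots,w_\delta$ be a basis of $W_v$ in reduced echelon form. A vector of $W_v$ supported within the support of $w_i$ vanishes at the other pivots, so it is a multiple of $w_i$. By Lemma 4.3 we may therefore rescale the basis so that $w_i=R_{\gamma_i}(v)$ for cycles $\gamma_i$.

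If $\delta=1$, then $\gamma_1$ is admissible. If $\delta\ge2$, we claim that $(\gamma_1,\gamma_2)$ is independent. The sets
$$S=\kappa w_1^{k_v}+\kappa w_2^{k_v},\qquad S'=(\kappa w_1+\kappa w_2)^{k_v}$$
are irreducible and project onto the plane of the first two pivot coordinates. If one of them lies in $Z_v$, its closure is therefore a surface (P) or (T).

If $\delta\geq3$, this is impossible, because the third pivot coordinate vanishes on $S$ and $S'$.

If $\delta=2$, then $S'$ contains $w^{k_v}$, so $S'\not\subset Z_v$. Suppose that $S\subset Z_v$. Being linear, $S$ is a plane (P), and $k_v=2$. The vectors $w_1^2$ and $w_2^2$ span this plane, and each has a zero coordinate, so their supports are disjoint. Then $(aw_1+bw_2)^2=a^2w_1^2+b^2w_2^2$, and $S'=S\subset Z_v$, a contradiction. ∎

The lists in [RS] also label as inconvenient some vertices that have horizontal half-edges and $Z_v=\emptyset$. This makes no difference: at such a vertex $w\neq0$ again, and the argument for (iii) applies unchanged.

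### 4.3. Realizability of covers

It remains to prove Theorem 1.2.

**Proposition 4.7.** *If $(*)$ holds, then $\pi$ is realizable over every $K$ whose value group $\Lambda=\log|K^\times|$ contains the edge lengths.*

Such fields exist. One example is the field of Hahn series with real exponents over the base field.

*Proof.* Add a constant to $f$ so that all vertex levels lie in $\Lambda$. The group $\{|c|=1\}$ is divisible, so there is a homomorphism $\Lambda\to K^\times$, $a\mapsto t^a$, with $|t^a|=e^{-a}$.

Take $\kappa=\overline{\mathbb Q}$. For a vertex $v$ of level $L$, the condition $(\phi|_v)^{k_v}\in I_v$ on $\phi\in\Phi_L$ is open by Theorem 4.2 and nonempty by $(*)$. For each vertex level $L$, choose $\phi_L\in\Phi_L$ satisfying it at all vertices of level $L$. The realization will have the residues
$$r=\sum_L t^{-L}\phi_L .$$

*Step 1: the vertices.* For $v$ of level $L$, choose over $\overline{\mathbb Q}$ a primitive $k_v$-differential $\eta_v$ with orders $\mu_v$ at points $x_h$ and with $k_v$-residues $(\phi_L|_v)^{k_v}$. The canonical cover of $\eta_v^{d_v}$ has $d_v$ components, which $\tau$ permutes cyclically. Let $C_{\hat v}$ be the one on which $\omega^{k_v}=\eta_v$.

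Choose a point $p_{\hat h}\in C_{\hat v}$ above each $x_h$. For $h\in P_v$, the residues of $\omega$ at the possible points run through all $k_v$-th roots of $\phi_L(\hat h)^{k_v}$. We choose a point with residue $\phi_L(\hat h)$. For $h\notin P_v$ the residue is zero, because $\omega$ is regular at $p_{\hat h}$ or the point has a nontrivial stabilizer. This agrees with (3).

The orbits of $\hat h$ and $p_{\hat h}$ have the same size, so these labels extend equivariantly. For the rest of this proof, $h$ denotes an arbitrary half-edge or leg of $\hat\Gamma$.

We have obtained a curve $C$ with one connected component for each vertex of $\hat\Gamma$, of the right genus by (1). The group $\mathbb Z/k$ acts freely away from the points $p_h$, and $\tau^*\omega=\zeta\omega$. The divisor of $\omega$ is $\sum(n_h-1)p_h$. On components of level $L$ its residue at $p_h$ is $\phi_L(h)$.

*Step 2: matching the residues.* Since $\phi_L$ sums to zero at each vertex, there is a form $\xi_L$ on $C$ with at most simple poles at the $p_h$, no other poles, and residues $\phi_L(h)$. Replacing it by $\frac1k\sum_i\zeta^{-i}(\tau^i)^*\xi_L$, we may assume that $\tau^*\xi_L=\zeta\xi_L$. On the components of $C_K$ of level $L$ put
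$$\Omega=t^{-L}\omega+\sum_{L'<L}t^{-L'}\xi_{L'}.$$
Then $\tau^*\Omega=\zeta\Omega$. The residue of $\Omega$ at $p_h$ is $r(h)$, because $\phi_{L'}(h)=0$ for $L'>L$.

Choose a local parameter $z_h$ at $p_h$ that is defined over $\overline{\mathbb Q}$ and is an eigenfunction of the stabilizer of $h$. It identifies the residue disc of $p_h$ with $\{|z_h|<1\}$. Write $t^L\Omega=\sum a_jz_h^j\,dz_h/z_h$. Then all $|a_j|\le1$, and $|a_{n_h}|=1$. Only finitely many $a_j$ with $j<n_h$ are nonzero, and they satisfy $|a_j|<1$. Hence the term of index $n_h$ is dominant on the *collar* $\rho<|z_h|<1$ for $\rho<1$ close to 1.

Fix one such $\rho\in|K^\times|$ for all $h$, with $\rho^2>e^{-l}$ for every edge length $l$ of $\hat\Gamma$. Lemma 3.1 gives a coordinate $u_h$ on each collar in which
$$\Omega=d\big(t^{-L}u_h^{n_h}\big)+r(h)\frac{du_h}{u_h}. \tag{4}$$
The stabilizer of $h$ acts on $u_h$ by rotations.

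*Step 3: gluing.* Remove the closed discs $|z_h|\le\rho$ from $C_K^{\mathrm{an}}$. We describe the gluing for one edge or leg in each orbit, and transport it to the others by $\tau$.

Let $\{h,h'\}$ be an edge of length $l$ with $n=n_h\ge0$. Its ends have levels $L$ and $L'=L-nl$. On the annulus $\{xy=t^l,\ |x|,|y|<1\}$ consider the form
$$d\big(t^{-L}x^n\big)+r(h)\frac{dx}{x}\;=\;d\big(t^{-L'}y^{-n}\big)+r(h')\frac{dy}{y}.$$
Glue the annulus to the two collars by $x=u_h$ and $y=u_{h'}$. By (4), this form extends $\Omega$. It has no zeros: for $n>0$ we have $|r(h)|\le e^{L'}<|t^{-L}x^n|$, and for $n=0$ we have $|r(h)|=e^L$.

The stabilizer of the edge has order $m=m_h$. A generator multiplies $\Omega$ by a primitive $m$-th root of unity $\chi$. It multiplies $u_h$ and $u_{h'}$ by $m$-th roots of unity $\epsilon$ and $\epsilon'$. The dominant terms in (4) give $\epsilon^n=\chi=\epsilon'^{-n}$. Since $m$ and $n$ are coprime, $\epsilon$ is primitive and $\epsilon\epsilon'=1$. So the action extends to a free action $(x,y)\mapsto(\epsilon x,\epsilon' y)$ on the annulus.

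For a leg $h$ we have $r(h)=0$ and $n_h=k+1$. Glue in the disc $|x|<1$ with the form $d(t^{-L}x^{k+1})$ by $x=u_h$. The action extends as $x\mapsto\zeta x$.

The glued curve $\hat X$ is connected, compact, separated and smooth without boundary, so it is projective by (A3). It carries an action of $\mathbb Z/k$ and a holomorphic form $\Omega$ with $\tau^*\Omega=\zeta\Omega$. The centers of the leg discs are fixed points and are zeros of order $k$. Elsewhere the action is free and $\Omega$ has no zeros.

Hence $\Omega^k$ descends to a holomorphic $k$-differential with simple zeros on $X=\hat X/\tau$, and $\hat X$ is its canonical cover. By construction and (A2), the marked curve $\hat X$ has a semistable model with dual tropical curve $(\hat\Gamma,\tau)$. This model is stable because $\hat\Gamma$ is. ∎

**Proposition 4.8.** *If $\pi$ is realizable, then $(*)$ holds.*

*Proof.* Let $(\hat X,\omega,\tau)$ be the canonical cover of a realization over $K$. Apply (A2) to its marked stable model. This gives constants $c_{\hat v}$ and forms $\omega_{\hat v}$ on curves $C_{\hat v}$, for all vertices of $\hat\Gamma$.

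We first identify the levels. Let $\ell'$ be the function that equals $\log|c_{\hat v}|$ at each vertex and is affine on the edges. Put $n'_{\hat h}=\operatorname{ord}_{p_{\hat h}}\omega_{\hat v}+1$. Applying (2) at both ends of an annulus shows that $\ell'$ has outgoing slopes $-n'_{\hat h}$. Applying it to the discs shows that $n'_{\hat h}=k+1$ for legs, and that $\omega_{\hat v}$ has no zeros or poles away from the points $p_{\hat h}$.

Thus the $n'_{\hat h}$ satisfy (1), and the outgoing slopes of $\ell'-\ell$ sum to zero at each vertex. By the maximum principle $\ell'-\ell$ is constant. Hence $n'_{\hat h}=n_{\hat h}$, and after adding a constant to $f$ we have $\ell'=\ell$.

By (A1) and Lemma 3.2, the residues $r$ of $\omega$ on the annuli form a $K$-valued eigenflow. By (2), its value on an edge has absolute value at most $e^L$, where $L$ is the level of either end.

Extend the reduction map $K^\circ\to\tilde K$ to a $\overline{\mathbb Q}$-linear map $\lambda\colon K\to\tilde K$. Fix a vertex $v$ and put
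$$\phi=\lambda(r/c_{\hat v}).$$
By linearity, $\phi$ is a $\tilde K$-valued eigenflow. On an edge with an end below the level of $v$ we have $|r/c_{\hat v}|<1$, so $\phi$ vanishes there. Thus $\phi\in\Phi_{\ell(v)}$. By (2), its values at $\hat v$ are the residues of $\omega_{\hat v}$.

The stabilizer of $\hat v$ is generated by $\tau^{d_v}$, which multiplies $\omega_{\hat v}$ by a primitive $k_v$-th root of unity. So $\omega_{\hat v}^{k_v}$ descends to a primitive $k_v$-differential $\eta_v$ on the quotient of $C_{\hat v}$, which has genus $g(v)$. The quotient map has ramification index $m_{\hat h}$ at $p_{\hat h}$ and is unramified away from the nodes and marked points. Therefore the order of $\eta_v$ at the image of $p_{\hat h}$ is
$$\frac{k_vn_{\hat h}}{m_{\hat h}}-k_v=\frac{o(h)}{d_v}.$$
Its tuple of $k_v$-residues is $(\phi|_v)^{k_v}$, which consequently lies in $I_v$. This is $(*)$ for $\kappa=\tilde K$. ∎

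*Proof of Theorems 1.1 and 1.2.* Propositions 4.7 and 4.8 give Theorem 1.2. Proposition 4.6 turns it into Theorem 1.1. ∎

## 5. Example

We show that condition (b) of Definition 4.4 cannot be omitted. Let $k=2$, and let $\Gamma$ have three vertices $v_1,v_2,v_3$ of genus 0, with

- three edges between $v_1$ and $v_2$;
- two edges of length 4 between $v_1$ and $v_3$;
- one edge of length 3 between $v_2$ and $v_3$;
- twelve legs at $v_3$.

Then $g=4$. Let $f$ be affine on the edges, with $f(v_1)=f(v_2)=12$ and $f(v_3)=0$. Then $2K_\Gamma+(f)=12v_3$, and the values of $o$ at the three vertices are
$$(1,1,-2,-2,-2),\qquad(2,-2,-2,-2),\qquad(1^{12},-5,-5,-6).$$

To form $\hat\Gamma$, take two copies of $v_2$ and of its four edges, exchanged by $\tau$, and one copy of everything else. Halve the lengths of the two fixed edges and give $\hat v_3$ genus 6. This is a tropical normalized cover with $k_{v_1}=k_{v_3}=2$ and $k_{v_2}=1$.

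Neither $v_2$ nor $v_3$ is illegal or inconvenient. For $v_2$, any form on $\mathbb P^1$ with exactly three poles, all simple, has a single simple zero. For $v_3$, this is [GT2, Théorème 1.3], since at least four of the orders are odd.

At $v_1$, place the poles at $0,1,\infty$. The only quadratic differential with double poles there and 2-residues $R_1,R_2,R_3$ is
$$\frac{R_3z^2+(R_2-R_1-R_3)z+R_1}{z^2(z-1)^2}\,dz^2 .$$
It has two simple zeros exactly when the discriminant
$$\Delta=R_1^2+R_2^2+R_3^2-2(R_1R_2+R_1R_3+R_2R_3)$$
is nonzero. So $v_1$ is triangular, and $Z_{v_1}=\{\Delta=0\}$ is the surface (T).

Choose the lifts of the three horizontal half-edges at $v_1$ so that they lead to the same preimage $\hat v_2$. The cycles formed by two of these three edges have the vectors $(1,-1,0)$, $(1,0,-1)$ and $(0,1,-1)$. They and their translates give condition (ii). The squares of the first two vectors add up to $(2,1,1)$, where $\Delta=-4$. So these two cycles satisfy (a), and the cover meets all three conditions as printed in [RS].

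On the other hand, conservation of flow at $\hat v_2$ gives
$$W_{v_1}=\{(a,b,-a-b):a,b\in\kappa\}.$$
The square of each such vector lies in $Z_{v_1}$. Hence $(*)$ fails, and by Proposition 4.8 the cover is not realizable.

The discrepancy arises because residues on the cover are linear in the flow, whereas their $k_v$-th powers are not. The sufficiency argument of [RS] adds these powers. By Remark 4.5, its conclusion is unaffected when $Z_v$ is a union of linear spaces.
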